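# Loewner chains in Euclidean space without a Runge hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arosio, Bracci, Hamada and Kohr associated with every evolution family a Loewner chain with values in an abstract complex manifold. We show that the chain can be taken with values in $\mathbb C^n$ on every bounded strongly pseudoconvex domain, every bounded pseudoconvex domain of finite type, and every analytic polyhedron. The same holds on every complete hyperbolic domain in $\mathbb C^n$ if one orbit does not tend to the boundary. On an arbitrary complete hyperbolic domain, the chain can always be realized in $\mathbb C^{n+1}$. The main tool is a theorem that makes certain thin compact sets polynomially convex by small holomorphic perturbations.

## 1. Introduction

Let $M$ be a taut complex manifold, for instance a complete hyperbolic one, and let $d\in[1,\infty]$. An *$L^d$-evolution family* is a family $(\varphi_{s,t})_{0\le s\le t}$ of holomorphic self-maps of $M$ with $\varphi_{s,s}=\mathrm{id}$ and $\varphi_{s,t}=\varphi_{u,t}\circ\varphi_{s,u}$, such that for each compact $K$ and each $T>0$ there is $c\in L^d[0,T]$ with
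$$\operatorname{dist}(\varphi_{s,u}(z),\varphi_{s,t}(z))\le\int_u^t c(\xi)\,d\xi\qquad(z\in K,\ s\le u\le t\le T).\tag{1}$$
An *associated $L^d$-Loewner chain* is a family of univalent maps $f_t$ from $M$ into a manifold of the same dimension, with $f_s=f_t\circ\varphi_{s,t}$ and the analogous estimate in $t$.

The main theorem of [ABHK] provides such a chain and shows that its *range* $\bigcup_t f_t(M)$ is unique up to biholomorphism. The range is constructed as an abstract direct limit. If $M=D$ is a complete hyperbolic domain in $\mathbb C^n$, the chains are the univalent solutions of the Loewner PDE
$$\partial_tf_t(z)=-df_t(z)\,G(z,t),\tag{2}$$
where $G$ is the Herglotz vector field of the family [AB], [ABW, §2]. Can the chain be taken with values in $\mathbb C^n$? This question is raised in [ABHK, §4], called the main remaining open problem in [ABW], and stated as open in [GP].

### Previous results

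Arosio, Bracci and Wold [ABW] gave a positive answer for starlike domains. Hamada [Ha], Chatterjee and Gorai [CG], and Forstnerič (see the account in [GP]) treated domains invariant under flows on $\mathbb C^n$ with a globally attracting fixed point.

The most general result I know is due to Gorai and Paul [GP, Theorem 1.10]. The answer is positive *provided that $D$ is biholomorphic to a Runge domain in a Stein domain $W\subset\mathbb C^n$ with the density property*. They verify this hypothesis when $D$ carries a semiflow with a globally attracting fixed point [GP, Theorem 1.6].

### New results

We assume no such Runge embedding.

**Theorem A.** *Let $D\subset\mathbb C^n$, $n\ge2$, be a taut domain and $(\varphi_{s,t})$ an $L^d$-evolution family on $D$. Assume one of the following:*

*(a) $D$ is relatively compact and Runge in some pseudoconvex domain $\Omega\subset\mathbb C^n$;*

*(b) $D$ is bounded, and $\partial D$ is Lipschitz and contains no nonconstant analytic disc;*

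*(c) for some $z_0\in D$ and $t_j\to\infty$, the points $\varphi_{0,t_j}(z_0)$ stay in a compact subset of $D$.*

*Then there is an associated $L^d$-Loewner chain with values in $\mathbb C^n$. If $\det d\varphi_{0,t}\to0$ at some point as $t\to\infty$, its range can be chosen pseudoconvex and Runge.*

In (a), $\Omega$ need not be Runge or have the density property. Thus (a) covers every relatively compact component of a sublevel set $\{\rho<0\}$ of a continuous plurisubharmonic function on a pseudoconvex domain, and in particular every analytic polyhedron.

Bounded pseudoconvex Lipschitz domains are hyperconvex [De], hence taut. So (b) covers all bounded strongly pseudoconvex domains and all smoothly bounded pseudoconvex domains of finite type, whatever their topology.

Case (c) imposes no further condition on $D$. It solves (2) in $\mathbb C^n$ on every complete hyperbolic domain in the classical situation $G(z_0,t)\equiv0$.

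In positive codimension, no condition on the boundary or on the orbits is needed.

**Theorem B.** *Let $M\subset\mathbb C^m$ be a connected, locally closed, taut Stein submanifold with $1\le\dim M<m$. Every $L^d$-evolution family on $M$ has an associated $L^d$-Loewner chain whose range is a closed submanifold of a pseudoconvex Runge domain in the same $\mathbb C^m$.*

*In particular, on every complete hyperbolic domain $D\subset\mathbb C^n$, every equation (2) has a solution consisting of injective immersions $D\to\mathbb C^{n+1}$.*

Both theorems rest on the next result. A holomorphic map between $n$-manifolds is *degenerate* if its rank is everywhere less than $n$. Let $\Omega\subset\mathbb C^n$ be a pseudoconvex domain. Call $E\subset\Omega$ *thin* if it is the $\mathcal O(\Omega)$-hull of $\psi(K)$, where $U$ is a connected $n$-manifold, $\psi:U\to\Omega$ is degenerate, and $K\subset U$ is compact and nonempty. We do not assume that $E$ lies in a proper analytic subset.

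**Theorem C.** *Let $n\ge2$, let $E\subset\Omega$ be thin, and let $g$ be a univalent map from a neighbourhood of $E$ into $\mathbb C^n$. Then, on some neighbourhood of $E$, $g$ is a uniform limit of univalent maps $h$ such that $h(E)$ is polynomially convex.*

Perturbation theorems of this kind are known for totally real submanifolds; see [ASW] and its references.

As a by-product, $D\times\mathbb C$ is biholomorphic to a Runge domain in $\mathbb C^{n+1}$ for *every* pseudoconvex domain $D\subset\mathbb C^n$ (Corollary 5.2). For complements of hypersurfaces this is [GP, Theorem 1.4].

The equidimensional question is not settled here in full. Theorem A does not apply when all orbits leave every compact set and $D$ satisfies neither (a) nor (b).

## 2. Preliminaries

Spaces of holomorphic maps carry the topology of locally uniform convergence. An $\mathcal O(X)$-convex set is always compact. We use standard Stein theory as in [Hö], together with two elementary facts.

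- (Hurwitz) A limit of univalent maps on a connected manifold is univalent or degenerate.
- (Rouché) Suppose $g$ is univalent on $W$, $W'\Subset W$ is open, and $H\subset g(W')$ is compact. Then every $g'$ close to $g$ is univalent on $W'$ and satisfies $H\subset g'(W')$.

We also use the following theorems.

**Andersén–Lempert–Forstnerič–Rosay** ([AL], [FR, Theorem 2.1]). Let $n\ge2$ and let $K\subset\mathbb C^n$ be compact. Let $\Phi_\tau$, $0\le\tau\le1$, be a smooth path of univalent maps from a neighbourhood of $K$ to $\mathbb C^n$. If $\Phi_0=\mathrm{id}$ and every $\Phi_\tau(K)$ is polynomially convex, then $\Phi_1$ is a uniform limit on $K$ of automorphisms of $\mathbb C^n$.

**Bishop** ([Bi], [GR, Chapter VII.C]). If $X$ is a Stein $n$-manifold, the almost proper maps are dense in $\mathcal O(X,\mathbb C^n)$. A map is *almost proper* if every connected component of the preimage of every compact set is compact.

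**Tubular neighbourhoods** (Docquier–Grauert, Siu; [Fo, Theorem 3.3.3]). A locally closed Stein submanifold $Y$ of a complex manifold has a Stein neighbourhood that is biholomorphic, by a map fixing $Y$, to a neighbourhood of the zero section of its normal bundle.

**Lemma 2.1.** *Let $X,X'$ be Stein $n$-manifolds, let $E$ be $\mathcal O(X)$-convex, and let $g:W\to X'$ be univalent on an open neighbourhood $W$ of $E$.*

*(i) If the $\mathcal O(X')$-hull of $g(E)$ lies in $g(W)$, then $g(E)$ is $\mathcal O(X')$-convex.*

*(ii) Suppose $g(E)$ is $\mathcal O(X')$-convex. Then $E$ has a neighbourhood $V$ such that every $g'$ close to $g$ is univalent on $V$ and maps $\mathcal O(X)$-convex subsets of $V$ to $\mathcal O(X')$-convex sets.*

*Proof.* (i) Let $H$ be the hull. For $u\in\mathcal O(X)$, the Oka–Weil theorem shows that $u\circ g^{-1}$ is a uniform limit on $H$ of functions in $\mathcal O(X')$. Hence $|u\circ g^{-1}|\le\max_E|u|$ on $H$, and so $g^{-1}(H)\subset E$.

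(ii) Choose an open $W'$ with $E\subset W'\Subset W$, an $\mathcal O(X')$-convex neighbourhood $H\subset g(W')$ of $g(E)$, and a neighbourhood $V\Subset W'$ of $E$ with $g(\overline V)\subset\operatorname{int}H$. If $g'$ is close to $g$, it is univalent on $W'$ and $g'(V)\subset H\subset g'(W')$. Apply (i). ∎

Let $K$ be a compact set in an $n$-manifold. A *Runge embedding of $K$* is a germ along $K$ of a univalent map $G$ into $\mathbb C^n$ with $G(K)$ polynomially convex. Write $G\sim_KG'$ if $G$ and $G'$ are joined by a continuous path of Runge embeddings of $K$, all univalent on one neighbourhood of $K$. This is an equivalence relation.

Apply Lemma 2.1(ii) to the identity map near $G(K)$. It shows that small perturbations of a Runge embedding on a fixed neighbourhood of $K$ are again Runge embeddings. We call this *stability*.

The next lemma is the usual exhaustion argument; compare [ABW, Theorem 3.4].

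**Lemma 2.2.** *Let $N$ be a connected $n$-manifold, $n\ge2$, exhausted by compact sets $K_m\subset\operatorname{int}K_{m+1}$. Suppose that $G_m$ is a Runge embedding of $K_m$ and $G_{m+1}\sim_{K_m}G_m$ for every $m$. Then $N$ is biholomorphic to a pseudoconvex Runge domain in $\mathbb C^n$.*

*Proof.* By stability, the path from $G_{m+1}$ to $G_m$ can be replaced by a polygonal path, which we parametrize smoothly. Compose it with $G_{m+1}^{-1}$ and apply the first theorem quoted above. It follows that $G_m$ is a uniform limit on $K_m$ of maps $\alpha\circ G_{m+1}$ with $\alpha\in\operatorname{Aut}\mathbb C^n$.

We can therefore choose inductively $H_m=\alpha_m\circ G_m$ with $\sup_{K_m}|H_{m+1}-H_m|$ as small as we please. Each $H_m$ is a Runge embedding of $K_{m-1}$. If the errors decrease fast enough, stability shows that $H=\lim H_m$ is a Runge embedding of every $K_m$. Thus $H$ is univalent and $H(N)$ is exhausted by polynomially convex sets. ∎

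A *continuous evolution family* is a family of univalent self-maps with the evolution property that is jointly continuous in $(s,t,z)$. Every $L^d$-evolution family on a taut manifold is one [ABHK, Lemma 2.2 and Proposition 2.3]. The next lemma is a version of [ABW, Proposition 5.1].

**Lemma 2.3.** *Let $(\varphi_{s,t})$ be a continuous evolution family on a pseudoconvex domain $D\subset\mathbb C^n$. If $A$ is $\mathcal O(D)$-convex, so is $\varphi_{s,t}(A)$.*

*Proof.* Let $Q$ be the $\mathcal O(D)$-hull of the compact set $\bigcup_{s\le u\le t}\varphi_{s,u}(A)$. By continuity and Rouché, there is $\delta>0$ such that $Q\subset\varphi_{u,v}(D)$ whenever $s\le u\le v\le t$ and $v-u<\delta$. For such $u,v$, if $\varphi_{s,u}(A)$ is $\mathcal O(D)$-convex, then so is $\varphi_{s,v}(A)$, by Lemma 2.1(i) with $g=\varphi_{u,v}$. Finitely many steps lead from $s$ to $t$. ∎

By [ABHK, Theorem 4.7], such a family has univalent maps $f_t:D\to N$ with $f_s=f_t\circ\varphi_{s,t}$ and $N=\bigcup_tf_t(D)$. Put
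$$F_t=f_t^{-1}:f_t(D)\to D,\qquad\text{so that}\qquad F_t\circ f_s=\varphi_{s,t}.$$
Choose $\mathcal O(D)$-convex sets $A_m$ so large that the sets $K_m=f_m(A_m)$ exhaust $N$, with $K_m\subset\operatorname{int}K_{m+1}$. By Lemma 2.3,
$$F_t(K_m)\ \text{is }\mathcal O(D)\text{-convex for all }t\ge m.\tag{3}$$

For an $L^d$-evolution family on a taut manifold, every associated family of univalent maps is automatically an $L^d$-Loewner chain [ABHK, Theorem 4.10]. So proving Theorem A amounts to finding a univalent map $N\to\mathbb C^n$.

**Proposition 2.4** (essentially [GP]). *If $n\ge2$ and $D$ is biholomorphic to a pseudoconvex Runge domain in $\mathbb C^n$, then so is the range of every continuous evolution family on $D$.*

*Proof.* We may assume that $D$ is Runge. By (3), the maps $F_t$, $m\le t\le m+1$, are Runge embeddings of $K_m$. Apply Lemma 2.2 with $G_m=F_m$. ∎

## 3. Proof of Theorem C

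We will replace $g$ by a finite branched covering and push plurisubharmonic functions forward. The degree of the covering is not controlled. The point is that, for a generic covering, only a bounded number of sheets contribute.

For a holomorphic map $h$ from an open subset of $\mathbb C^n$ to $\mathbb C^n$, let
$$m_h(y)=\dim\mathcal O_y/(h-h(y)).$$
When finite, this is the local covering degree of $h$ at $y$. The following argument is Tougeron's.

**Lemma 3.1.** *There is an integer $\mu\ge n$, depending only on $n$, with the following property. For germs $h:(\mathbb C^n,0)\to(\mathbb C^n,0)$, the condition $m_h(0)>\mu$ depends only on the $\mu$-jet and defines an algebraic set of $\mu$-jets of codimension greater than $n$.*

*Proof.* By Nakayama's lemma, $m_h(0)>k$ if and only if $\dim\mathcal O_0/((h)+\mathfrak m^{k+1})>k$. This rank condition defines an algebraic set $\Sigma_k$ of $k$-jets.

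Put $l=(k+1)^n$, and let $\pi$ be the projection from $l$-jets to $k$-jets. Then $\Sigma_l\subset\pi^{-1}(\Sigma_k)$. If $h$ is polynomial of degree at most $k$, then $h+(z_1^{k+1},\dots,z_n^{k+1})$ has no zeros at infinity. By Bézout's theorem its multiplicity at $0$ is at most $l$. So $\Sigma_l$ contains no fibre of $\pi$, and hence no irreducible component of $\pi^{-1}(\Sigma_k)$. Therefore $\operatorname{codim}\Sigma_l>\operatorname{codim}\Sigma_k$. Iterate. ∎

**Lemma 3.2.** *Let $E$ be thin, let $B=\overline B(0,R)\supset E$, and put $\alpha=1/(n-1)$. There are $c>0$ and polynomials $P_k$ of degree at most $k$, for $k\ge k_0$, such that*
$$u_k=\frac{\log|P_k|}{c\,k^{1+\alpha}}$$
*satisfies $u_k\le0$ on $B$ and $u_k\le-1$ on $E$. Moreover, fix $i\ge1$ and set*
$$S_i=\{y\in B:\ \sup\nolimits_ku_k(y)\le-1/i\},\qquad\varepsilon_k=\exp(-ck^\alpha/i).$$
*As $k\to\infty$, the set $S_i$ is covered by $O(k\,\varepsilon_k^{2-2n})$ balls of radius $O(\varepsilon_k)$.*

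*Proof.* We use Siegel's construction of auxiliary polynomials. Let $E$ be the hull of $\psi(K)$, and let $a\in U$ be a point where $\psi$ has maximal rank. In suitable coordinates at $a$, the map $\psi$ depends on at most $n-1$ variables. So requiring $P\circ\psi$ to vanish to order $m$ at $a$ imposes at most $m^{n-1}$ linear conditions on a polynomial $P$.

The polynomials of degree at most $k$ form a space of dimension greater than $k^n/n!$. Hence there is such a polynomial $P_k$, with $\max_B|P_k|=1$, for which $P_k\circ\psi$ vanishes at $a$ to order at least
$$m=\lfloor(k^n/n!)^{1/(n-1)}\rfloor\asymp k^{1+\alpha}.$$

Fix a connected open $U'\Subset U$ containing $K\cup\{a\}$. The Bernstein–Walsh inequality gives $|P_k\circ\psi|\le C^k$ on $U'$. The Schwarz lemma then gives the bound $C^k2^{-m}$ on a fixed small ball about $a$. The two-constants theorem gives the bound $C^k2^{-\theta m}$ on $K$, with $C,\theta>0$ independent of $k$. For some $c>0$ and all large $k$, it follows that $|P_k|\le\exp(-ck^{1+\alpha})$ on $\psi(K)$, and therefore on $E$.

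For the covering estimate, let $Z_k=\{P_k=0\}$, let $y\in S_i\setminus Z_k$, and put $\delta=\operatorname{dist}(y,Z_k)$. Factor $P_k$ on the complex line through $y$ and a point of $B$ where $|P_k|=1$. This gives
$$1\le|P_k(y)|\,(1+2R/\delta)^k\le\varepsilon_k^k\,(1+2R/\delta)^k.$$
Thus $\delta\le4R\varepsilon_k$ once $\varepsilon_k\le1/2$. So $S_i$ lies within distance $4R\varepsilon_k$ of $Z_k\cap\overline B(0,3R)$.

By Lelong's monotonicity formula, $Z_k$ has $(2n-2)$-dimensional volume $O(k)$ in $B(0,3R+1)$. It has volume at least $c_nr^{2n-2}$ in any ball of radius $r$ centred on $Z_k$. A maximal $\varepsilon_k$-separated subset of $Z_k\cap\overline B(0,3R)$ therefore has $O(k\varepsilon_k^{2-2n})$ points. The closed balls of radius $(4R+1)\varepsilon_k$ about these points cover $S_i$. ∎

Put $S=\bigcup_iS_i$, an increasing union. Let $\mathcal P$ be the space of polynomial maps $\mathbb C^n\to\mathbb C^n$ of degree at most $\mu$.

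**Lemma 3.3.** *Let $X\subset B$ be open and $h_0:X\to\mathbb C^n$ holomorphic. For almost every $p\in\mathcal P$, the map $h=h_0+p$ has these properties:*

*(i) $m_h(y)\le\mu$ for all $y\in X$;*

*(ii) each fibre of $h$ contains at most $n$ points of $S$.*

*Proof.* (i) The map sending $(y,p)$ to the $\mu$-jet of $h_0+p$ at $y$, without its constant term, is a submersion. By Lemma 3.1, the pairs with $m_{h_0+p}(y)>\mu$ form an analytic set of dimension less than $\dim\mathcal P$. Its projection to $\mathcal P$ has measure zero.

(ii) For a tuple $\mathbf y=(y_0,\dots,y_n)$ of distinct points of $X$, put
$$\Gamma(\mathbf y,p)=\big((h_0+p)(y_j)-(h_0+p)(y_0)\big)_{j=1}^n\in\mathbb C^{n^2}.$$
Since $\mu\ge n$, polynomial interpolation shows that the affine map $\Gamma(\mathbf y,\cdot)$ is surjective.

Fix $i$, a compact set $T$ of such tuples, and a ball in $\mathcal P$. By Lemma 3.2, $T\cap S_i^{n+1}$ splits into $O(k^{n+1}\varepsilon_k^{2-2n^2})$ pieces of diameter $O(\varepsilon_k)$. Choose a point $\mathbf y$ in each piece. If $p$ lies in our ball and $\Gamma(\cdot,p)$ vanishes somewhere on that piece, then $|\Gamma(\mathbf y,p)|=O(\varepsilon_k)$. The set of these $p$ has measure $O(\varepsilon_k^{2n^2})$, uniformly for $\mathbf y\in T$.

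Summing over the pieces gives $O(k^{n+1}\varepsilon_k^2)$, which tends to $0$ as $k\to\infty$. A countable union over $i$, $T$ and balls proves (ii). ∎

*Proof of Theorem C.* Since $E$ is $\mathcal O(\Omega)$-convex, there is a smooth plurisubharmonic exhaustion $\rho$ of $\Omega$ such that $\rho\le-1$ on $E$ and $g$ is defined and univalent on $\{\rho<0\}$ [Hö, Theorem 2.6.11]. Let $X$ be the union of the finitely many components of $\{\rho<0\}$ that meet $E$. It is bounded and Stein. Put
$$W=\{y\in X:\rho(y)<-1/(2n\mu)\}\Subset X.$$
Apply Lemma 3.2 with a ball $B\supset X$.

By Bishop's theorem, choose an almost proper map $h_0:X\to\mathbb C^n$ close to $g$. Choose $R'$ with $|h_0|<R'-1$ on $E$. Let $X_0$ be the union of the finitely many components of $\{|h_0|<R'+1\}$ that meet $E$. Then $X_0\Subset X$, and $|h_0|=R'+1$ on $\partial X_0$.

Take $h=h_0+p$ as in Lemma 3.3, with $p$ small and $|p|<1$ on $X$. We can make $h$ as close to $g$ as we wish, and in particular univalent on $W$. Put $B'=B(0,R')$ and $X_1=X_0\cap h^{-1}(B')$. Then $E\subset X_1$, and $h:X_1\to B'$ is proper, hence a finite branched covering.

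The functions $v_l=\max(\rho,u_{k_0},\dots,u_l)$ are continuous and plurisubharmonic on $X$. They satisfy $v_l\le0$ on $X$ and $v_l\le-1$ on $E$. They increase to a function $v\ge\rho$ that vanishes on $X\setminus S$. The push-forward
$$(h_*v_l)(x)=\sum_{y\in X_1,\ h(y)=x}m_h(y)\,v_l(y)$$
is continuous on $B'$ and plurisubharmonic off the branch locus, so it is plurisubharmonic on $B'$. It is at most $-1$ on $h(E)$, and therefore on the polynomial hull of $h(E)$ [Hö, Theorem 4.3.4].

Let $x$ lie in that hull. Letting $l\to\infty$ gives
$$\sum_{y\in X_1,\ h(y)=x}m_h(y)\,v(y)\le-1.$$
By Lemma 3.3, at most $n$ terms are nonzero and each multiplicity is at most $\mu$. So some $y$ with $h(y)=x$ satisfies $\rho(y)\le v(y)\le-1/(n\mu)$, and thus $y\in W$.

The hull of $h(E)$ therefore lies in $h(W)$. By Lemma 2.1(i), $h(E)$ is polynomially convex. ∎

## 4. Straightening along paths

Fix a pseudoconvex domain $\Omega\subset\mathbb C^n$, $n\ge2$. A *straightening* of an $\mathcal O(\Omega)$-convex set $A$ is a holomorphic map $\iota$ from a neighbourhood of $A$ to $\mathbb C^n$ such that

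- $\iota-\mathrm{id}$ has Euclidean Lipschitz constant less than $1/5$, and
- $\iota(A)$ is polynomially convex.

A straightening is univalent. By Lemma 2.1(ii), it also straightens every $\mathcal O(\Omega)$-convex subset of some neighbourhood of $A$.

**Proposition 4.1.** *Every thin set $E$ has a straightening. Any two straightenings $\iota_0,\iota_1$ of $E$ satisfy $\iota_0\sim_E\iota_1$.*

*Proof.* Existence follows from Theorem C with $g=\mathrm{id}$ and the Cauchy estimates.

For the second claim we apply Theorem C in dimension $n+1$. Put $\Delta=\{\lambda\in\mathbb C:|\lambda|\le2\}$ and $g_\lambda=(1-\lambda)\iota_0+\lambda\iota_1$. On $\Delta$ we have $|1-\lambda|+|\lambda|\le5$. So $g_\lambda-\mathrm{id}$ has Lipschitz constant less than $1$ for $\lambda$ near $\Delta$, and
$$G(y,\lambda)=(g_\lambda(y),\lambda)$$
is univalent near $E\times\Delta$.

If $E$ is the hull of $\psi(K)$, then $E\times\Delta$ is the $\mathcal O(\Omega\times\mathbb C)$-hull of $(\psi\times\mathrm{id})(K\times\Delta)$, so it is thin. Theorem C gives maps $G_j=(a_j,b_j)$ into $\mathbb C^n\times\mathbb C$ that converge to $G$ uniformly near $E\times\Delta$, with $G_j(E\times\Delta)$ polynomially convex.

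Let $j$ be large, let $y$ lie in a fixed small neighbourhood of $E$, and let $\tau\in[0,1]$. By Rouché's theorem, the equation $b_j(y,\lambda)=\tau$ has exactly one solution $\lambda_j(y,\tau)\in\Delta$. It is holomorphic in $y$, continuous in $(y,\tau)$, and tends uniformly to $\tau$. Hence
$$\iota^j_\tau(y)=a_j(y,\lambda_j(y,\tau))$$
tends uniformly to $g_\tau(y)$. For large $j$, all the maps $\iota^j_\tau$ are thus univalent on one neighbourhood of $E$. Moreover,
$$\iota^j_\tau(E)\times\{\tau\}=G_j(E\times\Delta)\cap(\mathbb C^n\times\{\tau\})$$
is polynomially convex. So $\iota_0^j\sim_E\iota_1^j$. By stability, for large $j$ the segments from $\iota_0$ to $\iota_0^j$ and from $\iota_1^j$ to $\iota_1$ also consist of Runge embeddings of $E$. ∎

Now fix a connected $n$-manifold $U$ and nonempty compact sets $K\subset U$ and $Q\subset\Omega$. Let $\mathcal F$ be the set of univalent maps $F:U\to\Omega$ such that $F(U)\subset Q$ and $F(K)$ is $\mathcal O(\Omega)$-convex. For a degenerate map $\psi:U\to\Omega$, write $E(\psi)$ for the $\mathcal O(\Omega)$-hull of $\psi(K)$.

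**Proposition 4.2.** *Let $\gamma_j:[0,1]\to\mathcal F$ be continuous paths. Assume that for every choice of $\tau_j\in[0,1]$, all subsequential limits of $\gamma_j(\tau_j)$ are degenerate. Suppose that $\gamma_j(0)\to\psi_0$ and $\gamma_j(1)\to\psi_1$, and let $\iota_0,\iota_1$ straighten $E(\psi_0),E(\psi_1)$ respectively. Then, for all large $j$,*
$$\iota_0\circ\gamma_j(0)\ \sim_K\ \iota_1\circ\gamma_j(1).$$

*Proof.* By Montel's theorem, the set $\mathcal D$ of degenerate maps $U\to\Omega$ with values in $Q$ is compact. For $\psi\in\mathcal D$, a straightening of $E(\psi)$ also straightens some $\mathcal O(\Omega)$-convex neighbourhood of $E(\psi)$.

Hence there are finitely many $\mathcal O(\Omega)$-convex sets $A_i$, with straightenings $\iota_i$, such that every $\psi\in\mathcal D$ maps $K$ into some $\operatorname{int}A_i$. We include the given $\iota_0,\iota_1$, with neighbourhoods $A_0,A_1$ of $E(\psi_0),E(\psi_1)$.

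We claim that, for large $j$, every $F$ on the path $\gamma_j$ has these two properties:

1. $F(K)\subset\operatorname{int}A_i$ for some $i$.
2. If $F(K)\subset A_i\cap A_l$, then $\iota_i\circ F\sim_K\iota_l\circ F$.

If property 1 failed for infinitely many $j$, a subsequence of the offending maps would converge to some $\psi\in\mathcal D$. This contradicts the choice of the $A_i$.

Suppose property 2 fails for infinitely many $j$. Pass to a subsequence along which $i,l$ are fixed and the offending maps $F$ converge to $\psi\in\mathcal D$. Then $E(\psi)\subset A_i\cap A_l$, so both $\iota_i$ and $\iota_l$ straighten $E(\psi)$. Proposition 4.1 joins them by a path $\kappa_s$ of Runge embeddings of $E(\psi)$.

By Lemma 2.1(ii) and compactness of $[0,1]$, there is one neighbourhood $V$ of $E(\psi)$ on which every $\kappa_s$ is univalent and maps $\mathcal O(\Omega)$-convex sets to polynomially convex sets. Far along the subsequence, $F(K)\subset V$. The path $\kappa_s\circ F$ then gives $\iota_i\circ F\sim_K\iota_l\circ F$, a contradiction. This proves the claim.

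For large $j$, consider the $\sim_K$-class of $\iota_i\circ\gamma_j(\tau)$, with $i$ chosen as in property 1. By property 2 it does not depend on $i$. It is locally constant in $\tau$, because the same $i$ works for nearby $\tau$. So it is constant. For large $j$ we may take $i=0$ at $\tau=0$ and $i=1$ at $\tau=1$. ∎

## 5. Compressible domains

Call a pseudoconvex domain $D\subset\mathbb C^n$ *compressible* if every $\mathcal O(D)$-convex set $A$ has a connected open neighbourhood $V$ and a continuous path $\sigma_r\in\mathcal O(V,D)$, $0\le r\le1$, such that:

- $\sigma_0=\mathrm{id}$ and $\sigma_1$ is degenerate;
- for $r<1$, the map $\sigma_r$ is univalent and $\sigma_r(A)$ is $\mathcal O(D)$-convex.

We call such a path a *compression* of $A$. After shrinking $V$, we may assume that $\bigcup_r\sigma_r(V)\Subset D$.

**Theorem 5.1.** *A compressible domain in $\mathbb C^n$, $n\ge2$, is biholomorphic to a pseudoconvex Runge domain in $\mathbb C^n$.*

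*Proof.* Choose inductively an exhaustion of $D$ by nonempty $\mathcal O(D)$-convex sets $A_m$, with compressions $\sigma^m_r:V_m\to D$, such that $\sigma^m_r(V_m)\subset A_{m+1}$ for all $r$. Take $\Omega=D$, and let $\iota_m$ straighten the thin set $E_m$, the hull of $\sigma_1^m(A_m)$.

There is $r_m<1$ such that the maps $\iota_m\circ\sigma^m_r$, $r_m\le r<1$, are Runge embeddings of $A_m$. They are all $\sim_{A_m}$-equivalent. Put $G_m=\iota_m\circ\sigma^m_{r_m}$. By Lemma 2.2, it suffices to show that $G_m\sim_{A_m}G_{m+1}$.

We apply Proposition 4.2 with $U=V_m$, $K=A_m$ and $Q=\bigcup_a\sigma_a^{m+1}(A_{m+1})$. For $r=1-1/j$, let $\gamma_j$ be the path of maps
$$\sigma_a^{m+1}\circ\sigma_b^m,$$
where $(a,b)$ runs along the segments from $(0,r)$ to $(r,r)$ and from $(r,r)$ to $(r,0)$.

These maps belong to $\mathcal F$ by Lemma 2.1(ii). Every limit as $j\to\infty$ has $a=1$ or $b=1$, and so is degenerate. The endpoints tend to $\sigma^m_1$ and $\sigma_1^{m+1}|_{V_m}$. The map $\iota_{m+1}$ straightens the hull of $\sigma^{m+1}_1(A_m)$, because that hull lies in $E_{m+1}$. So, for large $j$,
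$$G_m\sim_{A_m}\iota_m\circ\sigma^m_r\sim_{A_m}\iota_{m+1}\circ\sigma_r^{m+1}\sim_{A_m}G_{m+1}.$$
The last step uses that Runge embeddings of $A_{m+1}$ restrict to Runge embeddings of $A_m$, again by Lemma 2.1(ii). ∎

**Corollary 5.2.** *Let $Y\subset\mathbb C^m$, $m\ge2$, be a connected locally closed Stein submanifold of positive codimension. The total space of its normal bundle $\nu$ is biholomorphic to a pseudoconvex Runge domain in $\mathbb C^m$. In particular, this holds for $D\times\mathbb C$ whenever $D\subset\mathbb C^{m-1}$ is a pseudoconvex domain.*

Forstnerič and Wold [FW, Theorem 1.1] obtained such an embedding under the additional hypothesis that $Y$ is exhausted by polynomially convex compact sets.

*Proof.* Let $O\subset\nu$ be a Stein neighbourhood of the zero section that is biholomorphic to an open subset of $\mathbb C^m$. The set
$$O'=\{v\in\nu:\ rv\in O\text{ for all }r\in[0,1]\}$$
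is open and connected. It is an intersection of Stein open subsets of the Stein manifold $\nu$, hence locally pseudoconvex, hence Stein.

The dilations $v\mapsto e^{s-t}v$ form a continuous evolution family on $O'$, with chain $v\mapsto e^tv$ and range $\nu$. By Lemma 2.3, the maps $\sigma_r(v)=(1-r)v$ show that $O'$ is compressible. Apply Theorem 5.1 and Proposition 2.4. For the last statement take $Y=D\times\{0\}$. ∎

## 6. Proof of Theorem A

A taut domain is pseudoconvex, so the notation $N,f_t,F_t,K_m$ of Section 2 applies.

If some sequence $F_{t_j}$, $t_j\to\infty$, converges to a nondegenerate map $N\to\mathbb C^n$, that map is univalent by Hurwitz's theorem and we are done. This cannot happen when $\det d\varphi_{0,t}\to0$ at some point. So we assume from now on that **all such limits are degenerate**, and we prove that $N$ is biholomorphic to a pseudoconvex Runge domain.

### Case (a)

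Since $D$ is Runge in $\Omega$ and both are pseudoconvex, (3) shows that $F_t(K_m)$ is $\mathcal O(\Omega)$-convex for $t\ge m$.

The maps $F_t$ take values in the compact set $Q=\overline D\subset\Omega$. So every sequence of them with $t\to\infty$ has a subsequence converging on $N$, and the limit is degenerate. Fix $t_j\uparrow\infty$ with $F_{t_j}\to\psi$. Let $\iota_m$ straighten the $\mathcal O(\Omega)$-hull of $\psi(K_m)$.

Apply Proposition 4.2 twice, with $U=f_m(D)$ and $K=K_m$. First use the paths $F_t$, $t_j\le t\le t_{j+1}$, with $\iota_m$ at both ends. Then use the constant paths $F_{t_j}$, with $\iota_m$ and $\iota_{m+1}$. We obtain indices $j(m)$, which we may take increasing, such that
$$\iota_m\circ F_{t_{j+1}}\ \sim_{K_m}\ \iota_m\circ F_{t_j}\ \sim_{K_m}\ \iota_{m+1}\circ F_{t_j}\qquad(j\ge j(m)).$$
Hence the maps $G_m=\iota_m\circ F_{t_{j(m)}}$ satisfy $G_m\sim_{K_m}G_{m+1}$. Lemma 2.2 completes this case.

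In the other two cases we show that $D$ is compressible. Theorem 5.1 and Proposition 2.4 then finish the proof.

### Case (c)

We first construct a limit retraction, in the manner of [FS] and [Ab]. The points $F_{t_j}(f_0(z_0))$ stay in a compact subset of $D$. By tautness and a diagonal argument, we may assume that $F_{t_j}$ converges to a map $\psi:N\to D$, which is degenerate.

The degenerate maps $\pi_j=\psi\circ f_{t_j}:D\to D$ satisfy $\pi_j\circ F_{t_j}=\psi$, so no subsequence of them is compactly divergent. Passing to a subsequence, $\pi_j\to\pi:D\to D$, where $\pi$ is degenerate and $\pi\circ\psi=\psi$. It follows that $\pi\circ\pi_j=\pi_j$, and hence $\pi\circ\pi=\pi$.

The image of a holomorphic retraction is a closed submanifold. Thus $Y=\pi(D)$ is a closed submanifold of $D$, of dimension less than $n$, and it contains $\psi(N)$. Let $T$ be a tubular biholomorphism from a neighbourhood of $Y$ in $D$ into the normal bundle $\nu$ of $Y$.

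Let $A$ be $\mathcal O(D)$-convex and let $V\Subset D$ be a connected open neighbourhood of $A$. The $\mathcal O(D)$-hull $E$ of $\psi(f_0(\overline V))$ lies in $Y$. It is $\mathcal O(Y)$-convex, and hence also $\mathcal O(\nu)$-convex.

Apply Lemma 2.1(ii) to $T$ and $T^{-1}$. This gives a neighbourhood $O$ of $E$ such that a compact set $C\subset O$ is $\mathcal O(D)$-convex if and only if $T(C)$ is $\mathcal O(\nu)$-convex. Shrink $O$ so that $T(O)$ is invariant under fibrewise multiplication by $r\in[0,1]$.

Since $\varphi_{0,t_j}\to\psi\circ f_0$, we have $\varphi_{0,t_j}(V)\subset O$ for some $j$. Follow the path $\varphi_{0,t}$, $0\le t\le t_j$, by the path
$$T^{-1}\big(r\cdot(T\circ\varphi_{0,t_j})\big),\qquad r\text{ decreasing from }1\text{ to }0.$$
The last map takes values in $Y$, so it is degenerate. All earlier maps are univalent and send $A$ to $\mathcal O(D)$-convex sets. This follows from Lemma 2.3 and the fact that multiplication by $r>0$ is an automorphism of $\nu$. So the combined path is a compression of $A$.

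### Case (b)

Choose $t_j\to\infty$ such that $\varphi_{0,t_j}$ converges to a map $D\to\overline D$. If the image of the limit meets $D$, case (c) applies. Otherwise the image lies in $\partial D$. Since $\partial D$ contains no nonconstant analytic disc, the limit is a constant $\zeta\in\partial D$.

The point $\zeta$ has a convex neighbourhood $B$ such that $D'=D\cap B$ is starlike. Indeed, in suitable real coordinates centred at $\zeta$, $D$ is locally $\{x_{2n}>\phi(x')\}$, with $\phi(0)=0$ and Lipschitz constant at most $L$, where $L\ge1$. For small $\delta$, take $B=\{|x'|<\delta,\ |x_{2n}|<4L\delta\}$ and the centre $q=(0,3L\delta)$. The domain $D'$ is pseudoconvex, and it is Runge because it is starlike [EK].

Let $A$ be $\mathcal O(D)$-convex and let $V\Subset D$ be a connected open neighbourhood of $A$. For some $j$ we have $\varphi_{0,t_j}(V)\subset D'$. By Lemma 2.3, $\varphi_{0,t_j}(A)$ is $\mathcal O(D)$-convex. It is therefore $\mathcal O(D')$-convex, and hence polynomially convex.

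Follow the path $\varphi_{0,t}$, $0\le t\le t_j$, by $q+r(\varphi_{0,t_j}-q)$, with $r$ decreasing from $1$ to $0$. The second part stays in $D'$, keeps the image of $A$ polynomially convex, and ends at a constant map. So the combined path is a compression of $A$. ∎

## 7. Proof of Theorem B

By Corollary 5.2, the normal bundle $\nu$ of $M$ is biholomorphic to a pseudoconvex Runge domain in $\mathbb C^m$. We lift $(\varphi_{s,t})$ to a fibrewise linear continuous evolution family on $\nu$. If $\nu$ is trivial, as it is for $M=D\times\{0\}\subset\mathbb C^{n+1}$, we take $\varphi_{s,t}\times\mathrm{id}$.

In general we use parallel transport. Since $M$ is Stein, $\nu$ is a holomorphic direct summand of $M\times\mathbb C^m$. So it is the image of a holomorphic family of projections $\Pi(z)$. Put $\Pi_t=\Pi(\varphi_{s,t}(z))$, which is absolutely continuous in $t$ by (1). Let $X_{s,t}(z)$ be the invertible matrix solution of
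$$\partial_tX=[\partial_t\Pi_t,\Pi_t]\,X,\qquad X_{s,s}=I.$$

By (1), the Picard iterates converge locally uniformly in $(s,t,z)$, and so do the Riemann–Stieltjes sums defining each iterate. Hence $X_{s,t}(z)$ is jointly continuous and holomorphic in $z$.

Differentiating $\Pi_t^2=\Pi_t$ gives $\partial_t\Pi_t=[[\partial_t\Pi_t,\Pi_t],\Pi_t]$. Uniqueness for linear equations then yields
$$\Pi_tX_{s,t}(z)=X_{s,t}(z)\Pi(z),\qquad X_{s,t}(z)=X_{u,t}(\varphi_{s,u}(z))\,X_{s,u}(z).$$
So $(z,v)\mapsto(\varphi_{s,t}(z),X_{s,t}(z)v)$ is the required lift.

By Proposition 2.4, the lift has a chain $\tilde f_t:\nu\to\mathbb C^m$ whose range $R$ is a pseudoconvex Runge domain. The lift preserves both the zero section $M$ and its complement. Hence $N=\bigcup_t\tilde f_t(M)$ meets each open set $\tilde f_t(\nu)$ exactly in $\tilde f_t(M)$, and so $N$ is a closed submanifold of $R$.

The maps $f_t=\tilde f_t|_M:M\to N$ are univalent and satisfy $f_s=f_t\circ\varphi_{s,t}$. They form an $L^d$-Loewner chain by [ABHK, Theorem 4.10]. When $M$ is a complete hyperbolic domain in $\mathbb C^n\times\{0\}$, they solve (2) by [ABW, Theorem 2.8]. ∎
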